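\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\begin{document}

\begin{center}
{\bf The Cost of Number Base Change in Quantum Registers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\
We study the operator which rewrites a $q$-slot number state from base $a$ to base $b$. On a $D$-dimensional lattice we implement it exactly with $O(q^{1+1/D})$ nearest-neighbour gates. For qubits, or any prime power $a$, and for every $b$ multiplicatively independent of $a$, we prove that no arrangement of the slots and no number of ancillas can save more than a factor $(\ln q)^{1/2+o(1)}$. The reason is that every balanced partition of the register must be crossed by an almost linear amount of information.

\section{Introduction}
Each base gives its own way of splitting the number states of an oscillator into subsystems. Passing from one splitting to another is needed when data move between qubits and qudits of a different dimension. Its cost also measures how far apart two tensor product structures of the same Fock space can be.

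Tensor product representations of numbers were analyzed in Ref.~\cite{BEN}. Raffa and Rasetti \cite{RR} constructed multiboson operators and translation operators which yield the digits of a Fock state in any base. They conjectured a relation with a quantum algorithm for base change, but gave no circuit or cost. When any two slots may interact, classical divide-and-conquer conversion \cite{KNUTH,BZ} can be made reversible \cite{BENNETT} with $q(\ln q)^{O(1)}$ gates. A description of base change by local rules is given in Ref.~\cite{SIMON}.

Obstructions to base change are known for finite and pushdown automata \cite{COBHAM,MS}. The geometric cost of arithmetic is usually bounded through the information crossing a cut \cite{THOMPSON}, as was done for multiplication \cite{AA,BK} and for conversion to residues \cite{AM}. For multiplication one can adapt a factor to the cut, so that the product becomes a shift. Base change has no second operand, and the slots may be arranged to suit this one map. We know of no comparable bound for it.

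Here we supply both an algorithm and such a bound. Put $\lambda(q)=\sqrt{\ln q}\,\ln\ln q$, and call $a,b$ independent if $\ln a/\ln b$ is irrational. The results are the following.
\begin{itemize}
\item For all $a,b$, base change has an exact circuit on $O(q)$ sites of $\mathbb Z^D$, with depth $O(q^{1/D})$ and $O(q^{1+1/D})$ gates.
\item If $a$ is a prime power and $a,b$ are independent, base change needs $\Omega(q/\lambda(q))$ qubits of communication for \emph{every} balanced partition of the input slots and every partition of the output slots. Hence every layout needs $\Omega(q^{1+1/D}/\lambda(q))$ gates. This covers binary to ternary and binary to decimal conversion.
\item For any independent bases, the optimal gate count is $\Theta(q^{1+1/D})$ when the input slots are placed in lexicographic order.
\end{itemize}
The second is the main result. Its proof is elementary and uses no estimates for linear forms in logarithms.

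Section 2 fixes the definitions and section 3 builds the circuit. In section 4 rational approximations are used to exhibit information which must cross a cut. Section 5 combines these contributions over all scales, and section 6 derives the bounds for circuits.

\section{The Registers and the Base Change Operator}
Fix $a,b\ge2$ and put $L=q\ln a$, $q'=\lceil L/\ln b\rceil$. For $0\le n<a^q$ write
\begin{equation}
n=\sum_{j=0}^{q-1}\xi_j\,a^j=\sum_{k=0}^{q'-1}\gamma_k\,b^k ,\qquad
\mathcal B\,|\xi_0,\ldots,\xi_{q-1}\rangle\doteq|\gamma_0,\ldots,\gamma_{q'-1}\rangle .
\end{equation}
The isometry $\mathcal B$ is the base change operator. The digit operators of Ref.~\cite{RR} are $\hat D_b^{(k)}=\lfloor \hat n/b^k\rfloor-b\lfloor \hat n/b^{k+1}\rfloor$, and $\mathcal B\hat D_b^{(k)}=\hat\gamma_k\mathcal B$. Thus $\mathcal B$ turns all of them at once into occupation numbers of single slots.

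Each site of $\mathbb Z^D$ carries a qudit of fixed dimension $d\ge\max(a,b)$. A gate is any unitary on one site or on two adjacent sites. A \emph{layout} assigns distinct sites to the input slots and distinct sites to the output slots; the two sets may overlap. Sites without input start in $|0\rangle$. A circuit \emph{computes the digits} if, for each $n$, measuring the output sites gives all the $\gamma_k$ with probability at least $2/3$. This is a weaker demand than implementing $\mathcal B$.

A \emph{cut} is a pair $(S,T)$, consisting of the input and output slots held by one party. The other party holds the complements $S^c,T^c$. With $n$ uniformly distributed and $H$ the Shannon entropy in natural units, the \emph{flow} across the cut is
\begin{equation}
\Phi=H(\gamma_{T^c}\,|\,\xi_{S^c})+H(\gamma_T\,|\,\xi_S). \label{FLOW}
\end{equation}
The cut is \emph{balanced} if $\theta_0\le|S|/q\le1-\theta_0$, for a fixed $\theta_0>0$. Throughout, $q$ is large. The positive constants $c,C$ may change from line to line and depend only on $a,b,d,D,\theta_0$.

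\section{The Base Change Circuit}
Call a function $f$ on strings of size $s$ \emph{fast} if $|x\rangle|0\rangle\mapsto|x\rangle|f(x)\rangle$ has an exact circuit of depth $O(s^{1/D})$ in a cube of $O(s)$ sites, with all ancillas restored. Any permutation of the sites of a cube can be performed by swaps in depth proportional to its side \cite{ACG}. A bounded composition of fast functions is therefore fast: one copies the result and undoes the intermediate steps \cite{BENNETT}.

Functions computed by a finite automaton in one pass are fast. Indeed, place the digits in lexicographic order in cells of bounded size. Each digit defines a map on the states of the automaton. Compose these maps by sweeping along lines, then across lines, and so on, and distribute the prefix products by $D$ reverse sweeps. This covers addition, subtraction, and multiplication or division by a fixed integer, in any fixed base.

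Now suppose that, for every fixed $g\ge2$ and large $s$, the function $f$ reduces to boundedly many fast operations and at most $2g$ mutually independent evaluations of $f$ in size at most $2s/g$. We show that $f$ is fast. Take $k_0=2^{D+3}$ and $g=2(2k_0)^D$, and allot a cube of side $As^{1/D}$ to size $s$. A corner cube of half this side holds $k_0^D$ subproblems at a time. For $A$ large it also accommodates the fast operations, while the remaining sites store the $O(s)$ intermediate digits. There are $2g/k_0^D=2^{D+2}$ batches, each run forward and later backward. The depth obeys
\begin{equation}
t(s)\le k_0\,t\big(s/(2k_0)^D\big)+O(s^{1/D}),
\end{equation}
whence $t(s)=O(s^{1/D})$.

Toom--Cook multiplication \cite{KNUTH} has this form. It uses $2g-1$ products of size $s/g+O(1)$, together with additions, subtractions, and multiplications and exact divisions by constants. So multiplication is fast; for $D=2$ see also Ref.~\cite{PREP}. Conversion then has the same form. One splits the input into $g$ blocks, converts each, multiplies them by powers of $a$ precomputed in base $b$, and adds.

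Finally, compute the $\gamma_k$ from the $\xi_j$, and erase the $\xi_j$ by running the opposite conversion backward. This implements $\mathcal B$ exactly, in depth $O(q^{1/D})$ and with $O(q^{1+1/D})$ gates, for any layout in a cube of $O(q)$ sites.

\section{The Flow across a Cut}
We place input slot $j$ at the point $j\ln a$ and output slot $k$ at $k\ln b$. These points measure significance and are unrelated to the layout. The \emph{profile} of the cut is
\begin{equation}
\varphi(t)={\rm meas}\{s\in[0,t]:\lfloor s/\ln a\rfloor\in S\},\qquad 0\le t\le L,
\end{equation}
and $\psi$ is defined likewise from $b$ and $T$. Both are nondecreasing and 1-Lipschitz. We write $\varphi(I)$ for the increment on an interval $I$. The digits of $S$ lying in $I$ have entropy $\varphi(I)+O(1)$.

\subsection{Matched intervals}
Two half-open intervals $I,J\subset[0,L]$ of equal length are \emph{matched} if, however the input digits outside $I$ are fixed, the map from the input digits in $I$ to the output digits in $J$ is at most $K$-to-one. Here $K=K(a,b)$ is large enough for the two constructions which follow.

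First, $I=[x,x+\ell)$ is matched with itself. As the digits in $I$ vary, $n$ runs through a progression of step at least $e^x$ and extent less than $ae^{x+\ell}$. The output digits in $I$ confine $n$ to intervals of length at most $be^x$, repeated with period at least $e^{x+\ell}$. Only $O(1)$ values remain.

For an interval $W\subset[0,L]$, called a window, let
\[
E(W)=1+\sup\{|\varphi(I)-\varphi(J)| : I,J\subset W\ \hbox{matched}\}.
\]
We claim that disjoint windows $W_1,\ldots,W_r$ satisfy
\begin{equation}
\sum_{j=1}^r E(W_j)\le2\Phi+C_1r . \label{PACK}
\end{equation}
Take a matched pair $(I_j,J_j)$ in each window, and let $Z_j$ denote all input digits except those of $S$ in $I_j$. Given $Z_j$, the output digits in $J_j$ have entropy at least $\varphi(I_j)-C$. Those belonging to $T$ account for at most $\psi(J_j)+C$. Moreover, given $Z_j$, the number $n$ varies by less than $ae^{\sup W_j}$, so the output digits above $W_j$ take at most $a+1$ joint values. Since $Z_j$ includes $\xi_{S^c}$, the chain rule, applied from the highest window downward, gives
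\[
H(\gamma_{T^c}\,|\,\xi_{S^c})\ge\sum_j\big(\varphi(I_j)-\psi(J_j)-C\big).
\]
Apply this to the windows where $\varphi(I_j)\ge\psi(J_j)$, and its analogue with the parties exchanged to the others. We obtain $\sum_j|\varphi(I_j)-\psi(J_j)|\le\Phi+Cr$. The same inequality for the pairs $(J_j,J_j)$ proves Eq.~\eqref{PACK}.

\subsection{The pairs generated by a rational number}
For a prime $r$ let $v_r$ be the $r$-adic valuation, and put $\alpha_r=v_r(a)\ln r/\ln a$, $\beta_r=v_r(b)\ln r/\ln b$. Fix a rational $w>0$ and set $\omega=\ln w$, $\rho=-\ln|1-1/w|$, with $\rho=\infty$ for $w=1$. For real $x,y$ define
\begin{equation}
e_r=v_r(w)\ln r+\alpha_rx-\beta_ry,\qquad V=\sum_re_r^+,\qquad U=\sum_re_r^- , \label{UV}
\end{equation}
where $e_r^\pm=\max(\pm e_r,0)$. Then $V-U=\omega+x-y$. At $(x,y)=(i\ln a,k\ln b)$, the integers $e^V$ and $e^U$ are the reduced numerator and denominator of $wa^i/b^k$. We claim that
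\begin{equation}
\begin{gathered}
U+V\le\rho\quad\hbox{and}\quad\ell\in\{U,\ \rho-V\}\\
\Longrightarrow\quad [x,x+\ell)\ \hbox{and}\ [y-\ell,y)\ \hbox{are matched},
\end{gathered} \label{MATCH}
\end{equation}
provided both intervals lie in $[0,L]$.

Let $i=\lceil x/\ln a\rceil$, $k=\lceil y/\ln b\rceil$ and $\zeta=a^i/b^k$. Write $w\zeta=v/u$ in lowest terms. Then $\ln u=U+O(1)$, $\ln v=V+O(1)$ and $\epsilon\doteq|u\zeta-v|=ve^{-\rho}$. Hence $u\le Ce^\ell$ and $\epsilon\le Ce^{-\ell}$. In addition, $u\ge e^\ell/C$ if $\ell=U$, and $\epsilon\ge e^{-\ell}/C$ if $\ell=\rho-V$. It follows that no integers $u',v'$ satisfy
\begin{equation}
0<u'<e^\ell/(2C),\qquad|u'\zeta-v'|<e^{-\ell}/(2C). \label{NOVEC}
\end{equation}
Indeed, such a pair would give $|uv'-u'v|\le u|u'\zeta-v'|+u'\epsilon<1$. It would then be an integer multiple of $(u,v)$, contrary to one of the two lower bounds.

The input digits in $[x,x+\ell)$ contribute $n'a^i$ to $n$, with $0\le n'<ae^\ell$. The output digits in $[y-\ell,y)$ confine $n/b^k$ modulo 1 to an arc of length at most $be^{-\ell}$. Cut the range of $n'$ and the arc into $O(1)$ pieces, shorter than the respective bounds in Eq.~\eqref{NOVEC}. Each pair of pieces admits at most one $n'$, which proves Eq.~\eqref{MATCH}.

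\subsection{Adjacent slots}
From here to the end of section 5, $a$ is a power of a prime $p$, and $b$ has a prime factor other than $p$.

Equation \eqref{PACK} loses a constant per window, so the smallest scales need a separate estimate. Let $\tau$ count the indices $i$ with $(i+1)\ln a\in[L/6,L/3]$ for which exactly one of $i,i+1$ is in $S$. We show that
\begin{equation}
\Phi\ge c\,\tau . \label{FINE}
\end{equation}
For each such $i$, let $k$ be least with $b^k\ge a^{i+1}$. Choose $j\in\{i,i+1\}$ held by the party which does not hold output $k$. Let $n_j$ be $n$ with its $j$-th input digit set to zero.

Adding $a^j$ to $n_j$ changes $\gamma_k$ whenever $n_j\bmod b^k\ge b^k-a^j$. Fix the input digits below $j$ and vary those above $j$. The residue of $n_j$ then runs periodically through a coset of the multiples of
\[
\gcd(a^{j+1},b^k)\le b^k/2^k\le a^j .
\]
At least one full period is covered, because $a^{q-j-1}\ge b^k$. The event above therefore has probability at least $a^j/(4b^k)\ge1/(4ab)$. Consequently $H(\gamma_k\,|\,n_j)\ge c_1$ for a constant $c_1>0$.

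On the other hand, $n_j$ determines $\lfloor n/b^{k+B}\rfloor$ unless $n$ is within $a^{j+1}$ of a positive multiple of $b^{k+B}$. This has probability $O(b^{-B})$. For a large constant $B$ we thus have $H(\lfloor n/b^{k+B}\rfloor\,|\,n_j)\le c_1/2$.

Retain $c\tau$ indices whose outputs $k$ belong to the same party and are at least $B$ apart. By the chain rule, from the highest $k$ downward, each contributes at least $c_1/2$ to one term of Eq.~\eqref{FLOW}. This proves Eq.~\eqref{FINE}.

\section{The Profile of a Cut with Small Flow}
We now show that a small flow forces $\varphi$ to be nearly affine at most places and scales. This will contradict the fact that $\varphi'$ takes only the values 0 and 1. The configuration in section 5.1 is an arithmetic analogue of a block of the Pad\'e table \cite{GRAGG}. The summation in section 5.3 is a standard square function argument with stopping, in the spirit of Ref.~\cite{DOR}.

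\subsection{The one-sided estimate}
Fix $w$. Since $\alpha_p=1$ and the other $\alpha_r$ vanish, Eq.~\eqref{UV} becomes
\begin{equation}
U=(z-x)^++\mu,\qquad V=(x-z)^++\nu ,
\end{equation}
where $z=\beta_py-v_p(w)\ln p$, $\mu=\sum_{r\ne p}e_r^-$ and $\nu=\sum_{r\ne p}e_r^+$ depend on $y$ only. They satisfy $y-\mu=z-\nu+\omega$. The functions $z,\mu,-\nu$ are nondecreasing and 1-Lipschitz.

The sum $m=\mu+\nu$ is convex and piecewise linear. Its slopes have the form $\sum_{r|b,\,r\ne p}\pm\beta_r$, and none vanishes, by unique factorization. Their absolute values therefore lie in $[c_0,1]$, with $c_0=c_0(a,b)>0$. Thus $m$ has a unique minimum point $y_*$. To its right $\mu'\ge c_0$, and to its left $\nu'\le-c_0$.

Put $h=\rho-m$ and suppose $h\ge0$. For fixed $y$, Eq.~\eqref{MATCH} shows that each of the quantities
\begin{align}
&\varphi(x+\mu)-\varphi(x), && z\le x\le z+h, \label{R1}\\
&\varphi(x-\nu+\omega)-\varphi(x), && z-h\le x\le z, \label{R2}\\
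&\varphi(x-\nu-h+\omega)-\varphi(x), && z\le x\le z+h, \label{R3}
\end{align}
is within $E$ of a number independent of $x$. Here $E$ refers to any window containing the pairs used. The first two relations come from $\ell=U$. The third, for finite $\rho$, comes from $\ell=\rho-V$. Consider the intervals
\begin{equation}
K_1=[z-h,z],\quad K_2=[z,z+h],\quad K_3=K_2+\mu,\quad K_4=K_1-\nu+\omega . \label{FOUR}
\end{equation}
The three relations compare $K_2$ with $K_3$, $K_1$ with $K_4$, and $K_2$ with $K_4$. Hence corresponding subintervals of all four have the same increment, up to $O(E)$. The pairs involved lie in $[z-\rho-|\omega|,\,z+\rho+|\omega|]$.

For an interval $P$, let ${\rm osc}\,P$ be the largest difference between the increments of $\varphi$ on two subintervals of equal length. On $P$, the function $\varphi$ is within ${\rm osc}\,P$ of its chord. To see this, take the second difference at a point of largest deviation, with step reaching the nearer endpoint.

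For $0<s\le h$, let $P=[z,z+s]$ if $y\ge y_*$, or $P=[z-s,z]$ if $y\le y_*$. Both choices are allowed at $y_*$. Let $W$ be $P$ enlarged by $m+|\omega|$ at each end, and assume $W\subset[0,L]$. Then
\begin{equation}
{\rm osc}\,P\le CE\ln(2+s/E),\qquad E=E(W). \label{OSC}
\end{equation}

Suppose first that $y\ge y_*$. Given $\delta>0$, choose $y'\in[y,y+\delta/c_0]$ with $\mu(y')=\mu+\delta$. Then $z\le z(y')\le z+\delta/c_0$ and $h(y')\ge h-\delta/c_0$. For $x\in[z+\delta/c_0,\,z+s-\delta/c_0]$ we may use Eq.~\eqref{R1} at $(x,y')$ and at $(x+\delta,y)$. Both pairs lie in $W$. Subtracting, we find that $\varphi(x+\delta)-\varphi(x)$ is within $2E$ of a constant.

If $y\le y_*$, choose instead $y'\in[y-\delta/c_0,y]$ with $\nu(y')=\nu+\delta$. For $x\in[z-s+\delta/c_0,\,z-\delta/c_0]$, use Eq.~\eqref{R2} at $(x,y')$ and at $(x-\delta,y)$. In either case, two intervals of length $\delta$ at distance at least $\delta/c_0$ from the ends of $P$ have increments differing by at most $4E$.

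Now take any two subintervals of $P$ of equal length and divide them identically. Use two end pieces of length at most $E$, and $O(\ln(2+s/E))$ further pieces, each no longer than $c_0$ times its distance from the ends. The end pieces contribute at most $E$ each, and the others at most $4E$ each. This proves Eq.~\eqref{OSC}.

\subsection{The second differences}
Let $\eta>0$ be small, and put $\eta'=\eta\ln(1/\eta)$, $s_1=2C_1/\eta$. Call a window $[t-s,t+s]$ \emph{heavy} if $s\ge s_1$ and its value of $E$ exceeds $\eta s$. By Eq.~\eqref{PACK}, the half-lengths of disjoint heavy windows sum to at most $4\Phi/\eta$. By the Vitali covering lemma, the union $\Omega$ of all heavy windows satisfies
\begin{equation}
|\Omega|\le40\,\Phi/\eta . \label{OMEGA}
\end{equation}

Let $t\in[L/6,L/3]$ and $\ell\ge s_1$. Put $i=\lceil t/\ln a\rceil$, $k=\lceil t/\ln b\rceil$, $x=i\ln a$ and $y=k\ln b$. Dirichlet's theorem gives coprime positive integers $u,v$ with $u\le e^\ell$ and $|ua^i/b^k-v|\le e^{-\ell}$. We attach to $(t,\ell)$ the rational $w=vb^k/(ua^i)$ and its value of $\rho$. At $(x,y)$ we have $U=\ln u$ and $V=\ln v\le\ell+C$. Since $U+V=|x-z|+m$, it follows that
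\begin{equation}
|\omega|\le1,\qquad U\le\ell\le\rho-V,\qquad|z-t|+m\le3\ell . \label{TEST}
\end{equation}
Write $\Delta(t,\ell)=\varphi(t+\ell)-2\varphi(t)+\varphi(t-\ell)$. We claim that, if $[t-\ell,t+\ell]\not\subset\Omega$ and $\rho\le L/30$, then
\begin{equation}
|\Delta(t,\ell)|\le C\eta'\ell\,\big(1+\ln(\rho/\ell)\big). \label{DELTA}
\end{equation}
The hypotheses give $E([t-s,t+s])\le\eta s$ for all $\ell\le s\le5\rho$.

Up to $O(1)$, the quantity $\Delta(t,\ell)$ equals $\varphi([x,x+\ell])-\varphi([y-\ell,y])$. Remove the matched pair of length $U$. What remains compares
\[
[x+U,\,x+\ell]\subset K_3\qquad\hbox{with}\qquad[y-\ell,\,y-U]\subset K_4 ,
\]
the inclusions following from Eq.~\eqref{TEST}. Transfer both intervals to $K_2$ if $y\ge y_*$, and to $K_1$ otherwise. Then apply Eq.~\eqref{OSC} with $s=h$. All pairs lie in $[t-5\rho,t+5\rho]$, and $E\ln(2+s/E)$ increases with $E$. Hence $|\Delta(t,\ell)|\le C\eta'\rho$, which proves Eq.~\eqref{DELTA} when $\rho/\ell$ is bounded.

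For larger $\rho/\ell$ we work at $y_*$, marking the values there by an asterisk. By Eq.~\eqref{TEST}, $m_*\le3\ell$ and $|y-y_*|\le3\ell/c_0$. So $[t-\ell,t+\ell]\subset[z_*-s_0,z_*+s_0]$ with $s_0=(4+3/c_0)\ell$. We may assume $h_*=\rho-m_*\ge s_0$.

For $s_0\le s\le h_*$, apply Eq.~\eqref{OSC} on both sides of $z_*$, within the window $[t-4s,t+4s]$. It shows that $\varphi$ is within $C\eta's$ of its chords on $[z_*-s,z_*]$ and on $[z_*,z_*+s]$. The difference of their slopes is $\sigma(s)=\Delta(z_*,s)/s$. It therefore changes by at most $C\eta'$ when $s$ is reduced by a factor of at most two.

At $s=h_*$, the comparison of $K_1$ with $K_2$ gives $|\sigma(h_*)|\le C\eta$. Halving repeatedly, we get $|\sigma(s_0)|\le C\eta'(1+\ln(\rho/\ell))$. Replacing $\varphi$ by its two chords at scale $s_0$ yields $|\Delta(t,\ell)|\le\ell|\sigma(s_0)|+C\eta's_0$. This completes the proof of Eq.~\eqref{DELTA}.

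Large values of $\rho$ are rare. For centres $t\in[L/6,L/3]$ spaced at least $2\ell$ apart,
\begin{equation}
\#\{t:\rho\ge R\}\le CL/R,\qquad\ell\le R\le L. \label{COUNT}
\end{equation}
This is trivial for bounded $R/\ell$. Otherwise consider two such centres $t,t'$, with rationals $w,w'$. If $w\ne w'$, then $0<|w/w'-1|\le4e^{-R}$. The ratio
\[
\frac{w}{w'}=\frac{vu'}{uv'}\,b^{k-k'}a^{i'-i}
\]
has denominator at most $\exp(C\ell+C|t-t'|)$, so $|t-t'|\ge cR$. If $w=w'$, both $y$ and $y'$ are within $3\ell/c_0$ of the same $y_*$, so $|t-t'|\le C\ell$. An interval shorter than $cR$ thus contains $O(1)$ of these centres, as required.

\subsection{The sum over the scales}
Let the cut be balanced, with $\theta=|S|/q$. Take $\eta=\kappa/\lambda(L)$, where $\kappa$ is a small constant, and suppose that
\begin{equation}
\Phi\le\kappa\eta L . \label{HYP}
\end{equation}
By Eq.~\eqref{PACK}, $E([0,L])=o(L)$. Apply Eq.~\eqref{OSC} with $w=1$, $y=y_*=0$ and $s=L$, so that $z=m=\omega=0$. It gives $\varphi(t)=\theta t+o(L)$ uniformly.

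For an interval $P$ put $\mathcal V(P)=\varphi(P)(|P|-\varphi(P))/|P|$. If $P=[t-\ell,t+\ell]$ has halves $P_\pm$, direct calculation gives
\begin{equation}
\mathcal V(P)=\mathcal V(P_-)+\mathcal V(P_+)+\frac{\Delta(t,\ell)^2}{2\ell}. \label{VAR}
\end{equation}
Divide $[L/6,L/3]$ into $M$ equal intervals, with $M$ a large constant. Their values of $\mathcal V$ sum to $(\theta(1-\theta)+o(1))L/6\ge\theta_0L/20$.

Bisect these intervals repeatedly, stopping at an interval as soon as one of the following conditions holds. In each case we bound the total of $\mathcal V$, using $\mathcal V(P)\le|P|$.
\begin{enumerate}
\item $\ell<s_1$. Here $\mathcal V=0$ unless the interval contains one of the $\tau$ changes of section 4.3. By Eqs.~\eqref{FINE} and \eqref{HYP}, the total is at most $2s_1\tau\le C\kappa L$.
\item The interval lies in $\Omega$. By Eqs.~\eqref{OMEGA} and \eqref{HYP}, the total is at most $40\kappa L$.
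\item $\rho>L/30$. By Eq.~\eqref{COUNT} there are $O(1)$ such intervals per scale, so the total is at most $CL/M$.
\end{enumerate}
Every interval which is bisected satisfies Eq.~\eqref{DELTA}. Group those of a given scale according to $2^j\ell\le\rho<2^{j+1}\ell$. By Eq.~\eqref{COUNT}, the last terms of Eq.~\eqref{VAR} at that scale sum to at most
\[
C\eta'^2\ell\sum_{j\ge0}(1+j)^2\frac{L}{2^j\ell}\le C\eta'^2L .
\]
There are $O(\ln L)$ scales, and $\eta'^2\ln L\le\kappa^2$ for large $L$. Telescoping Eq.~\eqref{VAR}, we arrive at
\[
\theta_0/20\le C(\kappa+\kappa^2+1/M),
\]
with $C$ independent of $\kappa$ and $M$. This is false for small $\kappa$ and large $M$. Hence Eq.~\eqref{HYP} fails, and we have proved the main estimate.

\medskip\noindent\emph{If $a$ is a prime power and $a,b$ are independent, then for all large $q$ every balanced cut satisfies}
\begin{equation}
\Phi\ \ge\ \frac{c\,q}{\sqrt{\ln q}\,\ln\ln q}\,. \label{MAIN}
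\end{equation}

\section{Base Change in any Layout}
\subsection{Communication and entanglement}
One term of Eq.~\eqref{FLOW}, say the first, is at least $\Phi/2$. Hence there is a set $\mathcal N$ of at least $e^{\Phi/2}$ numbers which share the digits $\xi_{S^c}$ and have pairwise distinct $\gamma_{T^c}$. Any protocol computing the digits lets the second party identify an element of $\mathcal N$ chosen by the first.

Nayak and Salzman \cite{NS} proved that conveying an $s$-bit message with success probability $\delta$ requires the sender to transmit at least $\frac12(s-\log_2(1/\delta))$ qubits. This holds with two-way communication and arbitrary prior entanglement. The parties must therefore exchange at least $c\Phi-C$ qubits. A gate across the cut can be simulated by sending one qudit there and back, so the number $G$ of such gates satisfies
\begin{equation}
G\ge c\,\Phi-C. \label{CROSS}
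\end{equation}

For the coherent operation $\mathcal B$, the same bound survives when measurements and classical communication are free, the gate locations being fixed. Let the first party prepare $|\mathcal N|^{-1/2}\sum_{n\in\mathcal N}|n\rangle|n\rangle_{\rm ref}$ and keep the reference. This is a product state across the cut, and $\mathcal B$ makes it maximally entangled with Schmidt rank $|\mathcal N|$. A circuit with $G$ crossing gates produces a mixture of states of Schmidt rank at most $d^{2G}$. Its fidelity with the target is at most $d^{2G}/|\mathcal N|$. Fidelity $1/2$ thus implies Eq.~\eqref{CROSS}.

\subsection{The number of gates}
Consider any layout. On axis $j$, let $u_j$ be the least integer such that at least $q/(4D)$ input sites have coordinate $\le u_j$. Let $v_j$ be the greatest integer such that at least $q/(4D)$ have coordinate $\ge v_j$. The box $\prod_j[u_j,v_j]$ contains at least $q/2$ input sites, so $v_j-u_j+1\ge(q/2)^{1/D}$ for some $j$.

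Each of the $v_j-u_j$ intervening hyperplanes defines a balanced cut, with $\theta_0=1/(4D)$. No gate crosses two of them. Equations \eqref{MAIN} and \eqref{CROSS} give the following result.

\medskip\noindent\emph{Let $a$ be a prime power and let $a,b$ be independent. For every layout and any number of ancillas, a circuit on $\mathbb Z^D$ which computes the digits has at least}
\begin{equation}
\frac{c\,q^{1+1/D}}{\sqrt{\ln q}\,\ln\ln q} \label{GATES}
\end{equation}
\emph{gates. The circuit of section 3 is optimal to within the factor $O(\lambda(q))$.}

\medskip\noindent In a cube of $O(q)$ sites a hyperplane meets $O(q^{1-1/D})$ edges. Implementing $\mathcal B$ there needs depth $\Omega(q^{1/D}/\lambda(q))$, even with free measurements and classical communication.

For ordered layouts there is no logarithmic loss, and $a$ need not be a prime power. Let $a,b$ be independent, so that $\chi=\sum_r(\beta_r-\alpha_r)^+\in(0,1]$. Suppose $S$ consists of the lowest $s$ slots, with $q/4\le s\le q/2$, and let $T$ be arbitrary. Take $w=1$ and $x=y=t=s\ln a$ in Eq.~\eqref{MATCH}. The intervals $[t,t+\chi t)$ and $[t-\chi t,t)$ are matched, and their increments are $0$ and $\chi t$. Equation \eqref{PACK} gives $\Phi\ge\chi L/8-C$.

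If the inputs fill a cube in lexicographic order, $\Omega(q^{1/D})$ parallel hyperplanes give cuts of this kind. With the outputs placed in a surrounding cube of $O(q)$ sites, the optimal gate count is therefore $\Theta(q^{1+1/D})$.

Independence is necessary. If $a^i=b^k$, then $\mathcal B$ acts separately on blocks of $i$ input slots. Giving each block its own cell, one needs only $O(q)$ gates and constant depth.

\section{Conclusions}
The digit operators of Ref.~\cite{RR} can all be converted into slot occupation numbers by an exact local circuit. We have determined the cost of this conversion, over all layouts, to within a factor $(\ln q)^{1/2+o(1)}$ for a qubit register and any target base which is not a power of two. Equation \eqref{MAIN} also shows that no balanced group of binary slots is close to being a group of ternary or decimal slots.

Two questions remain. We have not removed the factor $\lambda(q)$ for arbitrary layouts, and the argument of section 5 requires a prime power as input base. We conjecture that $\Phi\ge cq$ for every balanced cut and every pair of independent bases.

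\end{document}
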